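# The big quantum cohomology of IG(2,6) is semisimple, by a congruence modulo 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of the theorem of Galkin, Mellit and Smirnov that the big quantum cohomology of $IG(2,6)$ is generically semisimple. In the direction $\sigma_2$, the classical relation $3\sigma_2^2-2\sigma_1^2\sigma_2=0$ acquires the term $(3N-4)t$, where $N$ is a four-point Gromov–Witten invariant. There is no need to compute $N$: it is an integer, so $3N-4\neq0$. This splits the only double point of the small quantum cohomology. The same argument modulo $n$ applies to $IG(2,2n)$.

## 1. Introduction

Let $X=IG(2,6)$ be the variety of isotropic planes in a six-dimensional complex symplectic space. Its small quantum cohomology is not semisimple [CMP, §7].

**Theorem 1** (Galkin–Mellit–Smirnov [GMS]). *The big quantum cohomology of $X$ is generically semisimple. This already holds for its restriction to the direction $\sigma_2$.*

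### Known proofs

- Galkin, Mellit and Smirnov reconstruct the whole multiplication table to first order in the direction $\sigma_2$. They find the characteristic polynomial of a $12\times12$ matrix by computer and then examine Newton polygons.
- Perrin [Pe] independently treated all $IG(2,2n)$ by longer hand computations.
- The simplest direct proof I know is that of Mellit, Perrin and Smirnov [MPS], published with Cruz Morales in [CMMPS]. It covers all $IG(2,2n)$ and was extended to other coadjoint varieties in [PS]. It computes the four-point invariants $\langle \mathrm{pt},\sigma_2,\sigma_i,\sigma_j\rangle_1$ on the variety of lines and deforms every relation of the small ring to first order. The Jacobian criterion then shows that the big ring is regular, and semisimplicity follows.
- More general results follow from much deeper theorems. Iritani and Koto [IK] treat flag varieties of types A and C by their decomposition theorem for projective bundles. Li, Liu, Yu and Zhang [LLYZ] treat all $G/P$ by a mirror theorem for big quantum $D$-modules.

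### What is new

The theorem is known, and the contribution here is the proof. The new observation is that **the integrality of Gromov–Witten invariants forces the required non-vanishing**.

The proof evaluates no four-point invariant geometrically and looks at only two big quantum products. It needs no presentation of the big ring, no regularity criterion, no matrix computation and no mirror theorem. Apart from the presentation of the small ring, its only numerical input is $\int_{G(2,6)}\sigma_1\sigma_2^2\sigma_3=2$.

Several ideas are taken from earlier work. The direction $\sigma_2$ and the use of the divisor axiom appear in [GMS]. Splitting the algebra by Hensel's lemma, and looking for a linear term in the relation of degree four, come from [MPS, CMMPS].

Sections 2 and 3 prove Theorem 1. Section 4 is not needed for it, and shows that the method also covers every $IG(2,2n)$.

## 2. Notation and quoted facts

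The variety $X$ is a hyperplane section of the Grassmannian $G=G(2,6)$. It has dimension $7$ and Fano index $5$, and $\dim H^*(X)=12$. Degrees are complex degrees, and $\mathrm{pt}$ is the class of a point. Let $\sigma_i$ be the Chern classes of the tautological quotient bundle, on $G$ or on $X$. Put
$$h=\sigma_1,\qquad s=\sigma_2 .$$
Juxtaposition of classes denotes the cup product, and $\circ$ denotes the small quantum product. The two agree in total degree less than $5$, because $\deg q=5$.

We use associativity and the usual axioms for the genus-zero invariants $\langle\gamma_1,\dots,\gamma_m\rangle_d$ (see [FP]).

- The invariant vanishes unless $\sum\deg\gamma_i=7+5d+m-3$.
- It vanishes if $d=0$ and $m>3$.
- The divisor axiom holds: $\langle h,\gamma_1,\dots,\gamma_m\rangle_1=\langle\gamma_1,\dots,\gamma_m\rangle_1$.

We quote two further facts.

**Integrality** [FP, Lemma 14]. On a homogeneous space, an invariant of Schubert classes counts pointed rational curves meeting general translates of the Schubert varieties. Hence invariants of integral classes are integers.

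**The small ring** [BKT, Theorem 1.5]. The small quantum cohomology of $X$ is generated over $\mathbb Z[q]$ by $h,s,\sigma_3,\sigma_4$, with relations
$$\sigma_3=2hs-h^3,\qquad \sigma_4=s^2+h^2s-h^4,$$
$$s^2-2h\sigma_3+2\sigma_4=0,\qquad \sigma_3^2-2s\sigma_4+qh=0 .$$
Here all products are quantum. The first two relations are the determinantal relations of [BKT], solved for $\sigma_3$ and $\sigma_4$. Substituting them into the other two, we find that the small ring at $q=1$ is
$$A=\mathbb C[h,s]\,\big/\,\big(3s^2-2h^2s,\ \ h^6-2h^4s+2h^2s^2-2s^3+h\big).\tag{1}$$
The first relation in (1) has degree $4$, so it also holds for the cup product.

**The deformation.** Since $X$ is Fano, the structure constants of the big quantum product lie in $\mathbb Q[q][[t_0,\dots,t_{11}]]$. Specialize $q$ to $1$, the coordinate of $s$ to $t$, and the other coordinates to $0$. With $R=\mathbb C[[t]]$, this gives the commutative $R$-algebra $B=H^*(X)\otimes R$ with product
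$$\int_X(\alpha\star\beta)\,\gamma=\sum_{k,d\ge0}\frac{t^k}{k!}\,\langle\alpha,\beta,\gamma,\underbrace{s,\dots,s}_{k}\rangle_d .\tag{2}$$
We have $B/tB=A$.

Generic semisimplicity is equivalent to the non-vanishing of the discriminant of the trace form, and a series with a nonzero specialization is nonzero. So it suffices to prove that $B\otimes_RK$ is semisimple, where $K=\mathbb C((t))$.

## 3. Proof of Theorem 1

### Step 1. The algebra $A$ has eleven points

By the first relation in (1), a point of $\operatorname{Spec}A$ has $s=0$ or $s=\frac23h^2$. The second relation then becomes $h(1+h^5)=0$ or $h(1-h^5/27)=0$, respectively. So the points are the origin $h=s=0$ and ten others.

### Step 2. The relation of degree four deforms nontrivially

We claim that
$$3\,s\star s-2\,h\star(hs)=c\,t+O(t^2)\qquad\text{for a constant }c\ne0.\tag{3}$$

Suppose that $\deg\alpha+\deg\beta=4$. In (2), a nonzero term with $k=0$ needs $\deg\gamma=3+5d$, so $d=0$. A nonzero term with $k=1$ needs $\deg\gamma=2+5d$ and $d>0$, so $d=1$ and $\deg\gamma=7$. Therefore
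$$\alpha\star\beta=\alpha\beta+t\,\langle\alpha,\beta,s,\mathrm{pt}\rangle_1+O(t^2).\tag{4}$$
Since $3s^2=2h^2s$, the expansion (3) holds with $c=3N-2M$, where
$$N=\langle s,s,s,\mathrm{pt}\rangle_1,\qquad M=\langle h,hs,s,\mathrm{pt}\rangle_1 .$$

The invariant $M$ reduces to a two-point invariant:
$$M=\langle hs,s,\mathrm{pt}\rangle_1=\langle h,s^2,\mathrm{pt}\rangle_1=\langle s^2,\mathrm{pt}\rangle_1 .$$
The outer equalities are the divisor axiom. The middle one is the identity $(h\circ s)\circ s=h\circ(s\circ s)$, paired with $\mathrm{pt}$.

Two distinct points $U,U'\in X$ lie on a line in $G$ exactly when $U\cap U'\neq0$. That line is unique, and it lies in the hyperplane section $X$. So the lines in $X$ through $U$ sweep out, with degree one, the special Schubert variety $\{U'\in X: U'\cap U\ne0\}$, whose class is $\sigma_3$. The classical Pieri rule on $G$ now gives
$$M=\int_Xs^2\sigma_3=\int_G\sigma_2^2\cdot\sigma_1\sigma_3=\int_G(\sigma_4+\sigma_{3,1}+\sigma_{2,2})(\sigma_4+\sigma_{3,1})=2 .$$

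Thus $c=3N-4$. **Since $N$ is an integer, $c\neq0$.**

### Step 3. The double point splits

By Hensel's lemma, a finite algebra over a complete local ring is a product of local algebras [E, Corollary 7.6]. By Step 1, $B$ has eleven local factors. They are free over $R$, and their ranks add up to $12$. So ten of them equal $R$ and one has rank two.

Let $B_0$ be the factor at the origin. *There is no $R$-algebra homomorphism $B_0\to R$.* Indeed, the classes $h$, $s$ and $hs=h\circ s$ vanish at the origin, so the composite $B\to B_0\to R$ would send them into $tR$. It would then send the left side of (3) into $t^2R$, contradicting $c\neq0$.

In particular $B_0\ne R$, so $B_0$ is the factor of rank two. Choose a basis $1,z$ and complete the square to write $B_0=R[z]/(z^2-\delta)$ with $\delta\in R$. We have $\delta\neq0$, since otherwise $z\mapsto0$ would define a homomorphism to $R$. Hence
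$$B\otimes_RK\cong K^{10}\times K[z]/(z^2-\delta)$$
is semisimple. ∎

*Remark.* As a check, the computation of four-point invariants in [MPS] gives $N=1$. Then $c=-1$, which agrees with the deformed relation found there.

## 4. The same congruence for $IG(2,2n)$

**Theorem 2** ([Pe], [CMMPS]). *For every $n\ge3$, the big quantum cohomology of $IG(2,2n)$ is generically semisimple.*

Now let $X=IG(2,2n)$, a hyperplane section of $G=G(2,2n)$ of index $r=2n-1$. Let $\mathcal U$ be the tautological subbundle and let $x,y$ be the Chern roots of $\mathcal U^*$. Put $h=x+y$ and $a=xy=\sigma_{1,1}$.

In place of Step 1 we quote the structure of the small ring [CMMPS, Proposition 4.3 and its proof]. By homogeneity we may take $q=1$, and then
$$A\cong\mathbb C^{(n-1)(2n-1)}\times\mathbb C[\varepsilon]/(\varepsilon^{n-1}),$$
where $h\mapsto0$ and $a\mapsto\varepsilon$ in the last factor.

**Proof of Theorem 2.** Define $B$ by (2), with $a$ in place of $s$.

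*The classical relation.* The bundle $\mathcal U^\perp/\mathcal U$ has rank $2n-4$ and total Chern class $1/\big((1-x^2)(1-y^2)\big)$. Its Chern class of degree $2n-2$ vanishes, so
$$\sum_{i+j=n-1}x^{2i}y^{2j}=0\quad\text{in }H^*(X).$$
The left side is an integer polynomial in $h^2$ and $a$. Setting $y=-x$ turns it into $n(-a)^{n-1}$, and setting $y=0$ turns it into $h^{2n-2}$. So the relation has the form
$$n(-a)^{n-1}+h^2b=0,\qquad b\in\mathbb Z[h,a],\quad b\equiv h^{2n-4}\pmod a .$$

*Its deformation.* Suppose that $\deg\alpha+\deg\beta=r-1$. The terms of (2) with $k=0$ and $k=1$ need $\deg\gamma=\dim X+r(d-1)+1-k$. Hence (4) holds again, with $a$ in place of $s$. Therefore
$$(-1)^{n-1}n\;a\star a^{n-2}+h\star(hb)=(nN+M)\,t+O(t^2),\tag{5}$$
where $N=(-1)^{n-1}\langle a,a^{n-2},a,\mathrm{pt}\rangle_1$ is an integer and $M=\langle h,hb,a,\mathrm{pt}\rangle_1$.

As in Step 2, the lines through a point sweep out, with degree one, a special Schubert variety, now of class $\sigma_{2n-3}$. Thus
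$$M=\langle hb,a,\mathrm{pt}\rangle_1=\langle h,ab,\mathrm{pt}\rangle_1=\int_Xab\,\sigma_{2n-3}=\int_Ghb\,\sigma_{2n-2,1}.$$
The class $\sigma_{2n-2,1}$ is represented by the linear space $\{U:v\in U\subset H\}\cong\mathbb P^{2n-3}$, where $H$ is a hyperplane and $0\neq v\in H$. On this space $a$ vanishes and $h$ is the hyperplane class. So $M=1$, and $nN+M\equiv1\pmod n$ is nonzero.

*Conclusion.* Hensel's lemma gives $B=R^{(n-1)(2n-1)}\times B_0$. By Nakayama's lemma, $B_0=R[z]/(f)$, where $z$ is the image of $a$ and $f$ is monic with $f\equiv z^{n-1}\pmod t$.

Suppose that $t^2$ divides $f(0)$. Then $z\mapsto0$ defines an $R$-algebra homomorphism $B\to R/t^2$. The classes $a$, $a^{n-2}$, $h$ and $hb$ have positive degree less than $r$, so they are $\circ$-polynomials in $h,a$ without constant term. The homomorphism therefore sends them to multiples of $t$. It kills the left side of (5) but not the right side, a contradiction.

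So $f$ is irreducible over $K$ by Eisenstein's criterion, and $B\otimes_RK$ is a product of fields. ∎
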